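\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sgn}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}

\title{On the free LAnKe on $3n-2$ generators: a short proof by Garnir relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Friedmann, Hanlon, Stanley and Wachs states that the multilinear component of the free LAnKe (Filippov $n$-algebra) on $3n-2$ generators is the direct sum of the Specht modules of shapes $(3^{n-2},2,1^2)$ and $(3^{n-1},1)$. We give a short and elementary proof. We check Garnir relations on three explicit elements, and we show that the two summands are nonzero by evaluating two bracketed words with the vector product.
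\end{abstract}

\maketitle

\section{Introduction}
We fix a field $\mathbb{K}$ of characteristic zero and an integer $n\ge 2$.

The following $n$-ary analogues of Lie algebras go back to Filippov \cite{Fi}. Their history and their uses in physics are described in \cite{AI} and \cite{FHSW}.

\begin{defn}[{\cite[Definition 1.2]{FHSW}}]
A \textit{LAnKe}, or \textit{Filippov algebra}, is a vector space over $\mathbb{K}$ with a skew-symmetric $n$-linear bracket that satisfies the generalized Jacobi identity
\begin{equation}\label{GJI}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^{n}[x_1,\dots,x_{i-1},[x_i,y_1,\dots,y_{n-1}],x_{i+1},\dots,x_n].
\end{equation}
\end{defn}

Every map from $[m]:=\{1,\dots,m\}$ to a LAnKe extends uniquely to a homomorphism defined on the \textit{free} LAnKe on $[m]$. We call the elements of $[m]$ \textit{letters}, and a bracketed word that uses every letter exactly once a \textit{bracketed permutation}. Such a word has $k$ brackets, where $m=(n-1)k+1$. The bracketed permutations span the \textit{multilinear component} $\Lie_n(m)$ of the free LAnKe. The symmetric group $\mathfrak{S}_m$ acts on $\Lie_n(m)$ by permuting the letters, and this representation is denoted by $\rho_{n,k}$.

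Write $S^\xi$ for the Specht module of a partition $\xi$. Friedmann, Hanlon, Stanley and Wachs proved that $\rho_{n,2}\simeq S^{(2^{n-1},1)}$ \cite[Theorem 1.3]{FHSW}, and in \cite{FHSW0,FHSW} they announced the next case.

\begin{thm}[{\cite[Theorem 1.3]{FHW}, \cite{MS1}}]\label{main}
For all $n\ge 2$ there is an isomorphism of $\mathfrak{S}_{3n-2}$-modules
\[\rho_{n,3}\simeq S^{(3^{n-2},2,1^2)}\oplus S^{(3^{n-1},1)}.\]
\end{thm}

Maliakas and Stergiopoulou \cite{MS1} prove this by finding a presentation of $\rho_{n,3}$, transferring it to the general linear group, and computing a cokernel by straightening in Weyl modules. The proof of Friedmann, Hanlon and Wachs \cite{FHW} builds on a decomposition theorem that compares $\rho_{n,k}$ with $\rho_{n-1,k}$, and on the submodules spanned by the words they call combs and non-combs. Their tools include an operator on induction products of Specht modules, whose eigenvalues are analyzed with the Littlewood--Richardson rule. Theorem \ref{main} also follows from the stabilization of $\rho_{n,k}$ for $n\ge k$, which is proved with tree Specht modules in \cite{FHW} and with skew Weyl modules in \cite{MS2}.

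Our aim is a direct proof, carried out inside $\Lie_n(3n-2)$ for all $n$ at once. Besides Maschke's theorem and the irreducibility of Specht modules, it quotes one result, the textbook presentation of Specht modules by Garnir relations. It needs no eigenvalue computation, no rule for decomposing induced modules, no induction on $n$ and no earlier result on LAnKes.

Several ingredients come from earlier work. Separating combs from non-combs is an idea of \cite{FHW}, and the expansion (\ref{expand}) below is the one used in \cite[Proposition 3.1]{FHW}. The identity of Lemma \ref{exchange} is in \cite[Appendix 1]{AI}, and it was recognized as a Garnir relation in \cite[Section 3]{FHSW}. We reprove it in a few lines. The first step, applying (\ref{GJI}) twice, is due to Brauner and Friedmann \cite[Section 3]{BF}, and we replace their eigenvalue computation by a sum of squares. The vector product algebra is Filippov's example \cite{Fi}. The main saving comes from Lemmas \ref{lemp}--\ref{nonzero}, which take the place of the multiplicity computations in the earlier proofs.

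Section 2 contains the preliminaries, including a criterion for an element to generate a Specht module (see Lemma \ref{criterion}). In Section 3 we derive Garnir relations from the generalized Jacobi identity. In Section 4 we apply the criterion three times and deduce Theorem \ref{main}.

\section{Preliminaries}
Here we fix notation and recall some standard material. We write $\langle v\rangle$ for the submodule generated by an element $v$ of an $\mathfrak{S}_m$-module, and $\xi'$ for the conjugate of a partition $\xi$.

\subsection{Antisymmetrizers}
For $X\subseteq[m]$, let $\mathfrak{S}_X\subseteq \mathfrak{S}_m$ be the group of permutations of $X$, and let
\[A_X:=\frac{1}{|X|!}\sum_{\sigma\in\mathfrak{S}_X}\sign(\sigma)\sigma .\]
Then $A_XA_Y=A_X$ if $Y\subseteq X$, and $A_XA_Y=A_YA_X$ if $X$ and $Y$ are disjoint. We say that $v$ is \textit{alternating in $X$} if $\sigma v=\sign(\sigma)v$ for all $\sigma\in\mathfrak{S}_X$. For such a $v$ and a letter $a\notin X$ we have
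\begin{equation}\label{coset}
(|X|+1)\,A_{X\cup a}\,v=v-\sum_{x\in X}(x\ a)\,v,
\end{equation}
because the identity and the transpositions $(x\ a)$ represent the left cosets of $\mathfrak{S}_X$ in $\mathfrak{S}_{X\cup a}$.

\subsection{Specht modules and Garnir relations}
A \textit{tableau} is a bijective filling of the diagram of a partition of $m$ with the letters. The Specht module of a given shape is spanned by the polytabloids
\[\varepsilon_t:=\sum_{\sigma\in C_t}\sign(\sigma)\,\sigma\{t\}\]
of the tableaux $t$ of that shape, where $C_t$ is the column group of $t$ and $\{t\}$ is its row tabloid. The space of \textit{column tabloids} is spanned by symbols $[t]$, subject to $[\sigma t]=\sign(\sigma)[t]$ for $\sigma\in C_t$.

\begin{thm}[{\cite[Section 7.4, Proposition 4 and Exercise 16]{F}}]\label{garnir}
The kernel of the map $[t]\mapsto \varepsilon_t$ from the space of column tabloids onto the Specht module is spanned by the Garnir relations
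\[[t]-\sum_{x\in X}(x\ a)[t],\]
where $t$ is a tableau, $X$ is the set of entries of a column of $t$, and $a$ is the top entry of the next column.
\end{thm}

A proof is also written out in \cite[Section 3]{BF}. The statement is given there over $\mathbb{C}$. It concerns matrices with integer entries, so it holds over $\mathbb{K}$. We use it in the following form.

\begin{lem}\label{criterion}
Let $[m]=X_1\sqcup X_2\sqcup X_3$, where $\xi=(|X_1|,|X_2|,|X_3|)$ is weakly decreasing. Let $v$ be an element of an $\mathfrak{S}_m$-module that is alternating in each $X_i$. Suppose that for each $i\in\{1,2\}$ with $X_{i+1}\ne\emptyset$ there is $a_i\in X_{i+1}$ such that $A_{X_i\cup a_i}v=0$.
\begin{enumerate}
\item The module $\langle v\rangle$ is zero or isomorphic to $S^{\xi'}$.
\item If $X_1=\{x_1,\dots,x_r\}$ and $X_2=\{y_1,\dots,y_r\}$ have the same size $r$, then $v$ is fixed by $\tau=(x_1\ y_1)\cdots(x_r\ y_r)$.
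\end{enumerate}
\end{lem}
\begin{proof}
Choose a tableau $t$ with columns $X_1,X_2,X_3$ and with $a_i$ at the top of column $i+1$. Since $v$ is alternating in the columns, $[\sigma t]\mapsto\sigma v$ is a well defined $\mathfrak{S}_m$-map. By (\ref{coset}) it kills the Garnir relations of $t$, and hence those of every $\sigma t$. So Theorem \ref{garnir} gives a surjection $S^{\xi'}\to\langle v\rangle$ with $\varepsilon_t\mapsto v$. As $S^{\xi'}$ is irreducible, (1) follows.

For (2), order the first column of $t$ so that $x_j$ and $y_j$ are in the same row for all $j$. Then $\tau$ fixes $\{t\}$ and normalizes $C_t$. Hence $\tau\varepsilon_t=\varepsilon_t$, and so $\tau v=v$.
\end{proof}

\subsection{The vector product}\label{vp}
Let $E=\mathbb{K}^{n+1}$, with its standard basis $e_1,\dots,e_{n+1}$ and standard bilinear form $(\ ,\ )$. Define a skew-symmetric bracket on $E$ by
\[([u_1,\dots,u_n],u)=\det(u_1,\dots,u_n,u)\quad\text{for all }u\in E.\]
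The bracket of $n$ distinct basis vectors is, up to sign, the remaining one.

This bracket makes $E$ a LAnKe. Indeed, for $y_1,\dots,y_{n-1}\in E$ the operator $D=[-,y_1,\dots,y_{n-1}]$ satisfies $(Du,u')=-(u,Du')$. In particular it has trace zero, and therefore
\[(D[u_1,\dots,u_n],u)=-\det(u_1,\dots,u_n,Du)=\sum_{i=1}^n\det(u_1,\dots,Du_i,\dots,u_n,u)\]
for all $u$. This is (\ref{GJI}).

\section{An identity for LAnKes}
All the consequences of (\ref{GJI}) that we need come from the following exchange identity.

\begin{lem}\label{exchange}
In every LAnKe we have
\[[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[[x_1,\dots,x_{i-1},y_1,x_{i+1},\dots,x_n],x_i,y_2,\dots,y_{n-1}].\]
\end{lem}
\begin{proof}
We may assume that the $x_i$ and $y_j$ are the letters of the free LAnKe on $[2n-1]$. Write $x$ and $y$ for the two lists, and $x_{\hat\imath}$ and $y_{\hat\jmath}$ for the lists with $x_i$ and $y_j$ deleted. Let $v=[[x],y]$ and $X=\{x_1,\dots,x_n\}$. By (\ref{coset}), we have to show that $A_{X\cup y_1}v=0$.

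By (\ref{GJI}) and skew-symmetry,
\[v=\sum_{i=1}^n(-1)^{i-1}[[x_i,y],x_{\hat\imath}].\]
The same formula, applied to each term, gives
\[[[x_i,y],x_{\hat\imath}]=[[x_i,x_{\hat\imath}],y]+\sum_{j=1}^{n-1}(-1)^j[[y_j,x_{\hat\imath}],x_i,y_{\hat\jmath}]=(-1)^{i-1}\Big(v-\sum_{j=1}^{n-1}(x_i\ y_j)v\Big).\]
Hence $(n-1)v=\sum_{i,j}(x_i\ y_j)v$. By (\ref{coset}), this says that
\[\sum_{j=1}^{n-1}A_{X\cup y_j}v=0.\]
The $\mathbb{Q}$-span of the $\mathfrak{S}_{2n-1}$-orbit of $v$ is finite dimensional, so it has an invariant positive definite inner product. Each $A_{X\cup y_j}$ acts on it as a self-adjoint idempotent. Taking the inner product of the last equation with $v$, we get $\sum_j\|A_{X\cup y_j}v\|^2=0$. Thus $A_{X\cup y_1}v=0$.
\end{proof}

\begin{cor}\label{kill}
Let $w$ be a bracketed permutation. Suppose that some bracket of $w$ has among its $n$ entries both $[x_1,\dots,x_n]$ and $a$, where $x_1,\dots,x_n,a$ are letters. Then $A_{\{x_1,\dots,x_n,a\}}w=0$.
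\end{cor}
\begin{proof}
By skew-symmetry we may assume that these are the first two entries of that bracket. Applying Lemma \ref{exchange} to the bracket gives $w=\sum_i(x_i\ a)w$. Now use (\ref{coset}).
\end{proof}

\section{LAnKes and Specht modules}
From now on $m=3n-2$ and $L=\Lie_n(m)$. Let
\[\lambda:=(n,n-1,n-1),\qquad \mu:=(n+1,n-1,n-2),\]
so that $\lambda'=(3^{n-1},1)$ and $\mu'=(3^{n-2},2,1^2)$. We will exhibit a submodule of $L$ that is isomorphic to $S^{\mu'}$ and has quotient $S^{\lambda'}$.

\subsection{The elements $c$, $b$ and $p$}
Split the letters into three sets
\[X=\{x_1,\dots,x_n\},\qquad Y=\{y_1,\dots,y_n\},\qquad Z=\{z_1,\dots,z_{n-2}\},\]
and let $Y'=\{y_2,\dots,y_n\}$. We abbreviate the three lists by $x$, $y$ and $z$. The list $z$ is empty if $n=2$.

\begin{defn}
Define $c,b,p\in L$ by
\[c:=[[[x],y_2,\dots,y_n],y_1,z],\qquad b:=[[y],[x],z],\qquad p:=A_{X\cup y_1}b.\]
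\end{defn}

In a word with three brackets, either one or two entries of the outer bracket are not letters. In the first case the word is, up to sign, in the orbit of $c$ (a \textit{comb}). In the second it is, up to sign, in the orbit of $b$ (a \textit{non-comb}). Hence $L=\langle c\rangle+\langle b\rangle$.

Use Lemma \ref{exchange} to exchange the entry $[x]$ of $b$ with the entries of $[y]$. This gives
\begin{equation}\label{expand}
b=\sum_{i=1}^nc_i,\qquad\text{where } c_i:=[[y_1,\dots,y_{i-1},[x],y_{i+1},\dots,y_n],y_i,z].
\end{equation}
We have $c_1=c$, and $c_i=-(y_1\ y_i)c$ for $i\ge2$ by skew-symmetry. So by (\ref{coset}),
\begin{equation}\label{bc}
b=n\,A_{Y'\cup y_1}c.
\end{equation}
Also, Corollary \ref{kill} yields
\begin{align}
&A_{X\cup y_j}c_i=0\quad\text{for } j\ne i,\label{r1}\\
&A_{Y\cup z_1}b=0\quad\text{if } n\ge3.\label{r2}
\end{align}

\subsection{Three applications of the criterion}

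\begin{lem}\label{lemc}
The module $L/\langle b\rangle$ is zero or isomorphic to $S^{\lambda'}$.
\end{lem}
\begin{proof}
This module is generated by the image of $c$, which is alternating in each of the sets $X$, $Y'$ and $Z\cup y_1$. We have $A_{X\cup y_2}c=0$ by (\ref{r1}), and $A_{Y'\cup y_1}c\in\langle b\rangle$ by (\ref{bc}). So Lemma \ref{criterion}(1) applies.
\end{proof}

\begin{lem}\label{lemp}
The module $\langle p\rangle$ is zero or isomorphic to $S^{\mu'}$.
\end{lem}
\begin{proof}
The element $p$ is alternating in each of the sets $X\cup y_1$, $Y'$ and $Z$. We check the two conditions of Lemma \ref{criterion} for these sets.

By (\ref{r1}), every $c_i$ is killed by $A_{X\cup y_1}$ or by $A_{X\cup y_2}$, and hence by $A_{X\cup y_1\cup y_2}$. So (\ref{expand}) gives
\[A_{X\cup y_1\cup y_2}\,p=A_{X\cup y_1\cup y_2}\,b=0.\]

The second condition arises only for $n\ge3$. By (\ref{r2}) and (\ref{coset}) we have $b=\sum_{i=1}^n(y_i\ z_1)b$. Therefore
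\[n\,A_{Y'\cup z_1}b=b-\sum_{i=2}^n(y_i\ z_1)b=(y_1\ z_1)b.\]
The outer bracket of the word $(y_1\ z_1)b$ has both $[x]$ and $y_1$ as entries, so $A_{X\cup y_1}$ kills this word by Corollary \ref{kill}. Since $X\cup y_1$ and $Y'\cup z_1$ are disjoint, we obtain
\[A_{Y'\cup z_1}\,p=A_{X\cup y_1}A_{Y'\cup z_1}b=0.\qedhere\]
\end{proof}

\begin{lem}\label{lemb}
We have $\langle b\rangle=\langle p\rangle$.
\end{lem}
\begin{proof}
Clearly $p\in\langle b\rangle$. The image $\bar b$ of $b$ in $L/\langle p\rangle$ is alternating in each of the sets $X$, $Y$ and $Z$. It is killed by $A_{X\cup y_1}$, by the definition of $p$. If $n\ge3$, it is also killed by $A_{Y\cup z_1}$, by (\ref{r2}). So by Lemma \ref{criterion}(2), $\bar b$ is fixed by $\tau=(x_1\ y_1)\cdots(x_n\ y_n)$. But $\tau b=[[x],[y],z]=-b$. Hence $\bar b=0$.
\end{proof}

\subsection{Two evaluations}

\begin{lem}\label{nonzero}
We have $b\ne0$ and $c\notin\langle b\rangle$.
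\end{lem}
\begin{proof}
Any assignment of vectors to the letters extends to a homomorphism from the free LAnKe to the LAnKe $E$ of Section \ref{vp}.

First send the lists $x$, $y$ and $z$ to $(e_1,\dots,e_n)$, $(e_2,\dots,e_{n+1})$ and $(e_2,\dots,e_{n-1})$ respectively. Then $b$ is sent to
\[\pm[e_1,e_{n+1},e_2,\dots,e_{n-1}]=\pm e_n\neq0.\]

Next send $x$ to $(e_1,\dots,e_n)$, and send each of the lists $(y_2,\dots,y_n)$ and $(y_1,z)$ to $(e_2,\dots,e_n)$. Working from the inside, the three brackets of $c$ take the values $e_{n+1}$, $\pm e_1$ and $\pm e_{n+1}$. So the image of $c$ is nonzero. On the other hand, no letter is sent to $e_{n+1}$, so every bracket of $n$ letters is sent to a multiple of $e_{n+1}$. Each word $\sigma b$, $\sigma\in\mathfrak{S}_m$, has two such brackets as entries of its outer bracket, and is therefore sent to zero. Hence $c\notin\langle b\rangle$.
\end{proof}

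\subsection{Proof of Theorem \ref{main}}
\begin{proof}
By Lemma \ref{nonzero}, both $\langle b\rangle$ and $L/\langle b\rangle$ are nonzero. Thus $\langle b\rangle\simeq S^{\mu'}$ by Lemmas \ref{lemp} and \ref{lemb}, and $L/\langle b\rangle\simeq S^{\lambda'}$ by Lemma \ref{lemc}. By Maschke's theorem,
\[L\simeq S^{\mu'}\oplus S^{\lambda'}=S^{(3^{n-2},2,1^2)}\oplus S^{(3^{n-1},1)}.\qedhere\]
\end{proof}

\end{document}
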